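\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfp}{\mathbf{p}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sign}{sign}

\title{\bf Cubical Faces of Maxout Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Balakin, Cox, Loho and Sturmfels proved that a generic input-convex maxout network without bottlenecks computes the support function of a cubical polytope.
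We give a short proof of their theorem by elementary linear algebra.
It identifies the face in each non-zero direction as a cube with one coordinate for every neuron whose two arguments are tied.
\end{abstract}

\section{Introduction}

A maxout neuron returns the larger of two linear combinations of its inputs.
If such neurons are arranged in layers, with no negative weights beyond the first layer, then the network is input-convex \cite{AXK}, and its output is the support function of a polytope.
This link between networks and polytopes appears in tropical geometry \cite{ZNL} and in the study of extended formulations \cite{HL}.
Balakin, Cox, Loho and Sturmfels \cite{BCLS} introduced the name \emph{maxout polytopes} for the polytopes that arise.

Networks with one hidden layer give zonotopes.
A generic zonotope is \emph{cubical}, which means that its proper faces are combinatorially equivalent to cubes.
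The main result of \cite{BCLS} extends this fact to all depths, provided that no hidden layer, except possibly the last, is narrower than the input.
The aim of this note is to give a simpler proof.

The only earlier proof we know is the one in \cite[Section~7]{BCLS}.
It adds a variable for each neuron, so as to lift the maxout polytope to a larger space.
An induction over the layers, with iterated prisms over normally equivalent polytopes, shows that the lift is a combinatorial cube.
A projection lemma then reduces cubicality to the non-vanishing of certain determinants, and these are treated by induction on the input dimension.
Our proof has no lift, prisms or projection.
A telescoping sum describes the faces directly, and one substitution disposes of each determinant.
We keep two things from \cite{BCLS}: the points $V^\sigma$ that are obtained by choosing one argument in each neuron, and, in essence, the determinants that define genericity.

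Labeling faces by sign vectors is classical for zonotopes, as is the perturbation that we use to fill in zero signs; see \cite[Lecture~7]{Ziegler}.
For networks, the closest precedent is due to Masden \cite{Masden}, who built on work of Grigsby and Lindsey \cite{GL}.
She showed that, for almost all ReLU networks with biases, sign vectors make the canonical subdivision of the input space dual to a subcomplex of a cube.
We follow that point of view.
However, our networks have no biases to perturb, and we must also show that different sign vectors give different faces of the polytope.
Freezing the activation pattern of a network is a standard device; see \cite{TM} for the maxout case.
The telescoping sum is a version of the performance difference lemma in reinforcement learning \cite{KL}.
None of these results is assumed below.

Section~\ref{sec:signs} fixes notation and expresses inclusion of faces in terms of signs.
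The theorem is stated and proved in Section~\ref{sec:cubes}.
We end with an example that shows what a bottleneck can do.

\section{From Signs to Faces}
\label{sec:signs}

A network of \emph{type} $(d,m_1,\ldots,m_\ell)$ is given by real $m_i\times m_{i-1}$ matrices $A_i,B_i$ for $i\in[\ell]=\{1,\ldots,\ell\}$, where $m_0=d$, and by a row vector $C$ of length $m_\ell$.
Their entries are the \emph{weights}.
The weights after the first layer, namely the entries of $A_2,B_2,\ldots,A_\ell,B_\ell$ and $C$, are required to be non-negative.
On the input $\bfx\in\RR^d$, the network computes
\[
  z_0(\bfx)=\bfx,\qquad
  z_i(\bfx)=\max\bigl(A_i z_{i-1}(\bfx),\,B_i z_{i-1}(\bfx)\bigr),\qquad
  f(\bfx)=C z_\ell(\bfx),
\]
with the maximum taken in each coordinate.
Its \emph{maxout polytope} is the unique polytope $P\subset\RR^d$ that satisfies $f(\bfx)=\max_{\bfp\in P}\bfx^\top\bfp$ for all $\bfx$.
The non-empty faces of $P$ are the sets $P^{\bfx}=\{\bfp\in P : \bfx^\top\bfp=f(\bfx)\}$.

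Let $N=\{(i,k): i\in[\ell],\,k\in[m_i]\}$ be the set of \emph{neurons}.
The \emph{gap} of the neuron $v=(i,k)$ is the difference of its two arguments:
\[
  g_v(\bfx)\,=\,\bigl((A_i-B_i)\,z_{i-1}(\bfx)\bigr)_k .
\]
We say that $v$ is \emph{tied} at $\bfx$ if $g_v(\bfx)=0$.

A sign vector $\sigma\in\{-1,1\}^N$ \emph{freezes} the network: neuron $v$ returns its first argument if $\sigma_v=1$, and its second argument otherwise.
Let $C_i^\sigma$ be the matrix whose $k$th row is that of $A_i$ if $\sigma_{(i,k)}=1$, and that of $B_i$ otherwise.
The layers, gaps and output of the frozen network are
\[
  z_i^\sigma(\bfx)=C_i^\sigma\cdots C_1^\sigma\,\bfx,\qquad
  g_v^\sigma(\bfx)=\bigl((A_i-B_i)\,z^\sigma_{i-1}(\bfx)\bigr)_k,\qquad
  \bfx^\top V^\sigma=C z_\ell^\sigma(\bfx).
\]
Here $z_0^\sigma(\bfx)=\bfx$, and the last equation defines a point $V^\sigma\in\RR^d$.
Unlike $g_v$, the frozen gap $g_v^\sigma$ is a linear form.
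The sign vectors that select a largest argument in every neuron form the set
\[
  \Sigma(\bfx)\,=\,\bigl\{\,\sigma\in\{-1,1\}^N \,:\, \sigma_v\, g_v(\bfx)\geq 0 \ \text{ for all } v\in N\,\bigr\}.
\]
In this set, the signs of the tied neurons are free and all other signs are fixed.
Thus $\Sigma(\bfx)$ is a \emph{subcube}, by which we mean the vertex set of a non-empty face of $[-1,1]^N$.

\begin{lemma}
\label{lem:freeze}
Suppose that the weights after the first layer are positive.
For all $\bfx\in\RR^d$ and $\sigma\in\{-1,1\}^N$, we have $\bfx^\top V^\sigma\leq f(\bfx)$, and the following are equivalent:
\[
  \textup{(a)}\ \ \bfx^\top V^\sigma=f(\bfx),\qquad
  \textup{(b)}\ \ \sigma\in\Sigma(\bfx),\qquad
  \textup{(c)}\ \ \sigma_v\, g_v^\sigma(\bfx)\geq 0 \ \text{ for all } v\in N.
\]
If these conditions hold, then $g_v^\sigma(\bfx)=g_v(\bfx)$ for all $v\in N$.
\end{lemma}

\begin{proof}
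Consider the telescoping sum
\[
  f(\bfx)-\bfx^\top V^\sigma\,\,=\,\,
  \sum_{i=1}^{\ell}\, C\,C_\ell^\sigma\cdots C_{i+1}^\sigma\,\bigl(z_i(\bfx)-C_i^\sigma z_{i-1}(\bfx)\bigr).
\]
The row vector $C\,C_\ell^\sigma\cdots C_{i+1}^\sigma$, which is $C$ for $i=\ell$, has positive entries.
The column vector in parentheses is non-negative, and its entry for a neuron $v$ vanishes exactly when $\sigma_v g_v(\bfx)\geq 0$.
This proves the inequality and the equivalence of (a) and (b).

Now assume either (b) or (c).
We show that $z_i^\sigma(\bfx)=z_i(\bfx)$ for all $i$, starting from the trivial case $i=0$.
If this holds for $i-1$, then $g_v^\sigma(\bfx)=g_v(\bfx)$ for all $v$ in layer $i$.
Either assumption then gives $\sigma_v g_v(\bfx)\geq 0$ in that layer, so $z_i(\bfx)=C_i^\sigma z_{i-1}(\bfx)=z_i^\sigma(\bfx)$.
Hence all gaps at $\bfx$ agree with the frozen gaps, and both (b) and (c) hold.
\end{proof}

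\begin{corollary}
\label{cor:faces}
If the weights after the first layer are positive, then $P^{\bfy}\subseteq P^{\bfx}$ holds if and only if $\,\Sigma(\bfy)\subseteq\Sigma(\bfx)$.
\end{corollary}

\begin{proof}
Since $\Sigma(\bfx)$ is never empty, Lemma~\ref{lem:freeze} gives $f(\bfx)=\max_\sigma \bfx^\top V^\sigma$.
So $P$ is the convex hull of the points $V^\sigma$, and each face is the convex hull of those $V^\sigma$ which it contains.
By the same lemma, $V^\sigma\in P^{\bfx}$ if and only if $\sigma\in\Sigma(\bfx)$.
\end{proof}

\section{Cubes from generic weights}
\label{sec:cubes}

We now state the theorem of Balakin, Cox, Loho and Sturmfels \cite[Section~7]{BCLS}, together with the description of the faces that our proof provides.

\begin{theorem}
\label{thm:cubical}
Fix a type $(d,m_1,\ldots,m_\ell)$ with $m_1,\ldots,m_{\ell-1}\geq d$.
For all weights in a non-empty Zariski open subset of the parameter space, the maxout polytope $P$ is cubical.
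More precisely, for every $\bfx\neq 0$, the face $P^{\bfx}$ is a combinatorial cube whose dimension is the number of neurons tied at $\bfx$.
\end{theorem}

In view of Corollary~\ref{cor:faces}, the task is to break the ties at $\bfx$ in any prescribed way by moving $\bfx$ slightly.
For a frozen network, this amounts to solving linear equations.
The next lemma makes these equations solvable.
It is the only place where the widths of the layers matter.

\begin{lemma}
\label{lem:minor}
Assume that $m_1,\ldots,m_{\ell-1}\geq d$.
For every $\sigma\in\{-1,1\}^N$ and all distinct neurons $v_1,\ldots,v_r$ with $r\leq d$, the following polynomial in the weights is not identically zero:
\begin{equation}
\label{eq:minor}
  \det\bigl(\,g^\sigma_{v_p}(\bfe_q)\,\bigr)_{p,q\in[r]}.
\end{equation}
Here $\bfe_1,\ldots,\bfe_d$ is the standard basis of $\RR^d$.
\end{lemma}

\begin{proof}
It suffices to find real weights, of any signs, at which (\ref{eq:minor}) is non-zero.
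We may prescribe the matrices $C_i^\sigma$ and $A_i-B_i$ freely, because for each neuron this specifies one of its two rows and their difference.
Let each $C_i^\sigma$ have ones on the main diagonal and zeros elsewhere.
The assumption on the widths gives $z_i^\sigma(\bfx)=(x_1,\ldots,x_d,0,\ldots,0)^\top$ for all $i<\ell$.
For $v_p=(i,k)$, let the $k$th row of $A_i-B_i$ be the $p$th unit vector.
Then $g^\sigma_{v_p}(\bfx)=x_p$, and (\ref{eq:minor}) equals $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubical}]
Let $\Delta$ be the product of all determinants (\ref{eq:minor}) and all weights after the first layer.
This is a non-zero polynomial by Lemma~\ref{lem:minor}.
The parameter space has non-empty interior, so $\Delta\neq 0$ defines a non-empty Zariski open subset.
Fix weights in that subset.
Then Lemma~\ref{lem:freeze} and Corollary~\ref{cor:faces} apply.
Moreover, for each $\sigma$, any $d$ or fewer of the linear forms $g_v^\sigma$ are linearly independent.

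Let $\bfx\neq 0$, and let $S$ be the set of neurons tied at $\bfx$.
We claim that every subcube contained in $\Sigma(\bfx)$ equals $\Sigma(\bfy)$ for some $\bfy$.
Such a subcube has the form
\[
  \Sigma_t\,=\,\bigl\{\,\sigma\in\{-1,1\}^N : \sigma_v=t_v \text{ whenever } t_v\neq 0\,\bigr\},
\]
where $t\in\{-1,0,1\}^N$ satisfies $t_v=\sign g_v(\bfx)$ for $v\notin S$.
Pick any $\sigma\in\Sigma_t$.
As $\sigma\in\Sigma(\bfx)$, Lemma~\ref{lem:freeze} gives $g_v^\sigma(\bfx)=g_v(\bfx)$ for all $v$.
In particular, the forms $g_v^\sigma$ with $v\in S$ vanish at the non-zero vector $\bfx$.
Hence $|S|<d$, and these forms are independent.
Choose $\bfu\in\RR^d$ with $g_v^\sigma(\bfu)=t_v$ for all $v\in S$, and set $\bfy=\bfx+\epsilon\bfu$.
For small $\epsilon>0$, we have
\[
  \sign g_v^\sigma(\bfy)\,=\,t_v\qquad\text{for all } v\in N.
\]
Indeed, $g_v^\sigma(\bfy)=\epsilon t_v$ for $v\in S$, and the other forms keep the non-zero signs they have at $\bfx$.
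So $\sigma$ and $\bfy$ satisfy condition (c) in Lemma~\ref{lem:freeze}, and therefore $g_v(\bfy)=g_v^\sigma(\bfy)$ for all $v$.
This shows that $\Sigma(\bfy)=\Sigma_t$, as claimed.

The non-empty faces of $P^{\bfx}$ are the faces $P^{\bfy}$ contained in it.
By Corollary~\ref{cor:faces}, the rule $P^{\bfy}\mapsto\Sigma(\bfy)$ is a well-defined embedding of their poset into the poset of subcubes of $\Sigma(\bfx)$.
By the claim, it is onto.
Thus $P^{\bfx}$ has the face lattice of the cube $[-1,1]^S$.
Every non-empty proper face of $P$ equals $P^{\bfx}$ for some $\bfx\neq 0$, so $P$ is cubical.
\end{proof}

The proof also shows that $P$ is full-dimensional when $|N|\geq d$.
Otherwise $P^{\bfx}=P=P^{0}$ for some $\bfx\neq 0$.
Then $\Sigma(\bfx)=\Sigma(0)$, so all neurons are tied at $\bfx$, which contradicts $|S|<d$.

Apart from positivity of the weights, our argument needs only that the frozen gaps of the neurons tied at $\bfx$ be independent.
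With a bottleneck, this can hold on one open set of weights and fail on another.

\begin{example}[Type $(3,2,3)$]
Write $\bfa_1,\bfa_2$ and $\bfb_1,\bfb_2$ for the rows of $A_1$ and $B_1$.
We consider generic weights in two open regions of the parameter space.

Suppose first that some $\bfx$ satisfies $\bfa_1\bfx=\bfa_2\bfx=0$ and $\bfb_1\bfx,\,\bfb_2\bfx<0$.
Then $z_1(\bfx)=0$, so the tied neurons are the three in the second layer.
The face $P^{\bfx}=\conv\{V^\sigma:\sigma\in\Sigma(\bfx)\}$ is a Minkowski sum of three pairwise non-parallel segments in the plane spanned by $\bfa_1$ and $\bfa_2$.
This is the hexagon found at the end of \cite[Section~7]{BCLS}.
It shows that the hypothesis on the widths in Theorem~\ref{thm:cubical} cannot be dropped.

Suppose next that $\bfa_1,\bfa_2,\bfb_1,\bfb_2$ positively span $\RR^3$.
For $\bfx\neq 0$, the vector $z_1(\bfx)\in\RR^2$ is now non-zero.
The rows of $A_2-B_2$ are pairwise independent, so at most one neuron in the second layer is tied at $\bfx$.
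The frozen gaps of $(1,1)$, $(1,2)$ and any one neuron $(2,k)$ are generically independent.
Indeed, they become $x_1,x_2,x_3$ if $A_1-B_1$ has the rows $\bfe_1^\top,\bfe_2^\top$, the first row of $C_1^\sigma$ is $\bfe_3^\top$, and the $k$th row of $A_2-B_2$ is $(1,0)$.
Hence $P$ is cubical.
The assertion in \cite{BCLS} that generic polytopes of this type are never cubical therefore needs the assumption, implicit in its proof, that the four rows do not positively span $\RR^3$.
\end{example}

\end{document}
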